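\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.9cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{remark}[equation]{Remark}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{innerthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}

\newcommand{\de}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ccP}{\mathscr{P}}
\newcommand{\ccL}{\mathscr{L}}
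\newcommand{\ccT}{\mathscr{T}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\sfG}{\mathsf{G}}
\newcommand{\sfH}{\mathsf{H}}
\newcommand{\sfS}{\mathsf{S}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rc}{\mathrm{Rc}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cs}{\mathrm{cs}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title{T-Dualities, Ricci Flow and Hecke Correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study T-duality as a Courant algebroid relation which is a generalised isometry, assuming no symmetry, common base or Drinfel'd double. We prove that every compact T-duality is preserved by generalised Ricci flow for a short time, with the relation itself moving by a mean curvature flow of Dirac--Born--Infeld type. We prove that it intertwines Perelman's Schr\"odinger operators. This gives the dilaton shift in general, and shows that the dual of a solution of the one-loop string equations is again a solution. We then show that real Hecke correspondences between moduli spaces of bundles on a curve are T-dualities. This produces T-dual pairs of closed simply connected manifolds, starting in dimension ten, whose higher homotopy groups differ, so that no chain of T-dualities of torus bundles connects them.
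\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

T-duality identifies string sigma-models whose targets can differ in geometry and even in topology. Building on ideas of \v{S}evera and Vysok\'y~\cite{Vysoky}, De Fraja, Marotta and Szabo~\cite{DMS} describe it as a Courant algebroid relation which is a generalised isometry. This notion does not mention symmetry. However, the existence theorem of~\cite{DMS} assumes invariance along an integrable distribution, and the compact examples worked out there come from torus bundles.

Two questions therefore decide whether it is the right general notion of T-duality. Does it force, by itself, the two sigma-models to renormalise in the same way at one loop? Does it allow changes of topology which torus bundles cannot produce? In this paper we show that for closed manifolds the answer to both questions is yes.

\subsection{T-duality as a Relation}~\\[5pt]
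A \emph{background} $(\cQ,g,H)$ is a connected Riemannian manifold with a closed real three-form. We impose no integrality condition on $H$. A background defines the twisted standard Courant algebroid $(\IT\cQ,H)$, with anchor $\rho$, and the generalised metric $\tau(X+\alpha)=g^{-1}\alpha+gX$. Our conventions for these objects are those of~\cite{DMS}.

\begin{definition}\label{def:T}
A \emph{T-duality} between backgrounds $(\cQ_1,g_1,H_1)$ and $(\cQ_2,g_2,H_2)$ is a Dirac structure $R\subset\IT\cQ_1\times\overline{\IT\cQ_2}$, supported on a non-empty submanifold $C\subset\cQ_1\times\cQ_2$, such that
\[
\rho(R)=TC\qquad\text{and}\qquad(\tau_1\times\tau_2)(R)=R\ .
\]
It is \emph{compact} if $\cQ_1$, $\cQ_2$ and $C$ are closed manifolds.
\end{definition}

The second condition says that $R$ is a generalised isometry. The first says that $R$ is determined by a two-form $F$ on $C$ with $\de F=H_1-H_2$. The pair $(C,F)$ is then a bi-brane~\cite{FSW}. As shown by Kapustin and Setter~\cite{KS} for closed $F$, the second condition holds precisely when the associated defect between the two sigma-models is classically topological; see also~\cite{DR,DW}. For T-dual torus bundles, $C$ is the correspondence space~\cite[Section~6.1]{DMS}.

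\subsection{Renormalisation and the Dilaton}~\\[5pt]
The one-loop renormalisation group flow of a sigma-model is the generalised Ricci flow~\cite{GFS}. Its compatibility with T-duality of torus bundles originates in the work of Buscher~\cite{Buscher}, and was proved geometrically by Streets~\cite{Streets} and Garcia-Fernandez~\cite{GF}. \v{S}evera and Valach~\cite{SV} proved it for Poisson--Lie T-duality, including spectators and dressing cosets. For T-duality relations it is proved in~\cite{DMS2} by means of invariant, related divergence operators.

In all these results the duality is held fixed, and it carries a class of invariant metrics to another such class. A general T-duality comes with no such class, and a fixed relation can cease to be a generalised isometry as soon as the metrics move (Example~\ref{ex:sphere}). We let the relation move as well. Its velocity has the leading terms of the Dirac--Born--Infeld beta functions~\cite{Leigh,BS}. Our proof is modelled on Smoczyk's theorem that mean curvature flow preserves Lagrangian submanifolds~\cite{Smoczyk}, on its version coupled to K\"ahler--Ricci flow~\cite{LP}, and on Wang's heat equation for the Gauss map~\cite{Wang}.

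\subsection{Topology Change}~\\[5pt]
T-dual torus bundles~\cite{BEM,CG,Baraglia} have a common base, so they have the same homotopy groups $\pi_j$ for $j\geq3$. Topology change under Poisson--Lie T-duality is studied in~\cite{ABT}. Spherical T-duality~\cite{BEM2,Cavalcanti} does change higher homotopy groups, but it is formulated with fluxes of degree greater than three, rather than with sigma-model backgrounds.

Our examples come from the sigma-models on moduli spaces of bundles introduced by Costello and Yamazaki~\cite{CY}; see also~\cite{Derryberry}. Hecke modifications are known to give symplectic maps and B\"acklund transformations of Hitchin systems and of their two-dimensional versions~\cite{LOZ}, and they appear as 't~Hooft lines in four-dimensional Chern--Simons theory~\cite{CGY}. We show that they are T-dualities in the sense of Definition~\ref{def:T}. A modification at a real point of the curve can change the topological type of a real bundle, and this is the source of topology change.

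\subsection{Summary of Results and Outline}~\\[5pt]
\textbf{Section~\ref{sec:branes}} attaches a second fundamental form to a Dirac structure with support and derives its structure equations.

\textbf{Section~\ref{sec:flow}} constructs the flow of a relation and proves our main result.

\begin{customthm}{\ref{thm:flow}}
Let $R$ be a compact T-duality, and evolve the two backgrounds independently by generalised Ricci flow. Then, for a short time, $R$ extends to a smooth family $R_t$ of compact T-dualities between the evolved backgrounds.
\end{customthm}

\textbf{Section~\ref{sec:dilaton}} treats the dilaton. Let $\ccL=-4\Delta+\scal-\frac1{12}|H|^2$, and let $\lambda$ be its lowest eigenvalue.

\begin{customthm}{\ref{thm:dilaton}}
A compact T-duality defines a positivity preserving integral transform $\ccT$ with $\ccL_2\,\ccT=\ccT\,\ccL_1$. Hence $\lambda_1=\lambda_2$. If the first background solves the one-loop string equations with dilaton $\phi_1$, then the second solves them with $\e^{-\phi_2}=\ccT(\e^{-\phi_1})$.
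\end{customthm}

\textbf{Section~\ref{sec:hecke}} proves that real Hecke correspondences are T-dualities, for every compact structure group and in every genus (Theorem~\ref{thm:hecke}).

\textbf{Section~\ref{sec:topology}} applies this to orthogonal bundles on an elliptic curve.

\begin{customthm}{\ref{thm:topology}}
For every even $k\geq4$ there is a compact T-duality between simply connected backgrounds of dimension $k(k+1)/2$, such that $\pi_k$ is infinite for one of them and finite for the other.
\end{customthm}

The first two theorems use compactness, so they do not contain the local results of~\cite{SV,DMS2}. Sections~\ref{sec:hecke} and~\ref{sec:topology} are independent of Sections~\ref{sec:flow} and~\ref{sec:dilaton}.

\section{Courant Algebroid Relations: Branes and Structure Equations}\label{sec:branes}

We first consider Dirac structures with support in a single background $(M,g,H)$, and then specialise to a product. We identify $T^*M$ with $TM$ using $g$, and sum over repeated indices.

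The Bismut connections are defined from the Levi-Civita connection $\nabla$ by
\[
g(\nabla^\pm_XY,Z)=g(\nabla_XY,Z)\pm\tfrac12H(X,Y,Z)\ .
\]
Their curvatures are denoted $\Rm^\pm$, and $\Ric^\pm(X,Y)$ is the trace of $Z\mapsto\Rm^\pm(Z,X)Y$. With $H^2_{ij}=H_{ikl}H_j{}^{kl}$ and $|H|^2=\tr H^2$, one has
\begin{equation}\label{eq:ric}
\Ric^\pm=\Ric-\tfrac14H^2\mp\tfrac12\,\de^*H\ ,\qquad\Ric^-(X,Y)=\Ric^+(Y,X)\ .
\end{equation}

\subsection{Branes}~\\[5pt]
A \emph{brane} is a submanifold $C\subset M$ with a two-form $F$ such that $\de F=H|_C$. It defines the vector bundle
\[
R=\big\{a=(v,\nu)\in TC\oplus TM|_C\ \big|\ g(w,\nu)=F(w,v)\text{ for all }w\in TC\big\}\ .
\]
These bundles are exactly the Dirac structures in $(\IT M,H)$ supported on $C$ with $\rho(R)=TC$, see~\cite{Gualtieri}. We write $\rho(a)=v$, $\nu(a)=\nu$ and $a_\pm=\frac12(v\pm\nu)$. Since $F$ is skew-symmetric,
\[
(a,b):=g(a_+,b_+)=g(a_-,b_-)\ .
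\]
This is a Euclidean metric on $R$, and both maps $a\mapsto a_\pm$ are isometries of $R$ onto $TM|_C$.

Let $e_\alpha=(v_\alpha,\nu_\alpha)$ be a local orthonormal frame of $R$, and put
\[
\Lambda=v_\alpha\otimes v_\alpha\qquad\text{and}\qquad\Theta=v_\alpha\otimes\nu_\alpha\ .
\]
The bundle $R$ is the orthogonal sum of the normal bundle of $C$, on which $\rho=0$, and the graph of $g^{-1}F$ over $TC$. In an orthonormal frame of $TC$ the metric on the second summand has matrix $\frac14(1-F^2)$. Hence $\Lambda=4(1-F^2)^{-1}$ and $\Theta=-\Lambda F$. Thus both tensors lie in $TC\otimes TC$, the first is positive-definite, the second is skew-symmetric, and in coordinates on $C$
\begin{equation}\label{eq:open}
\Lambda^{ij}+\Theta^{ij}=4\,\big((g|_C+F)^{-1}\big)^{ij}\ .
\end{equation}

\subsection{The Second Fundamental Form}~\\[5pt]
Define two metric connections and two three-forms on $R$ by
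\[
(D^\pm_wb)_\pm=\nabla^\pm_wb_\pm\qquad\text{and}\qquad H^\pm(a,b,c)=H(a_\pm,b_\pm,c_\pm)\ ,
\]
where $w\in TC$. Put
\[
D=\tfrac12(D^++D^-)\qquad\text{and}\qquad K=D^+-D^-\ .
\]
Each $K_w$ is a skew-symmetric endomorphism of $R$. For $a\in R$ we abbreviate $D_{\rho(a)}$ and $K_{\rho(a)}$ to $D_a$ and $K_a$, and to $D_\alpha$ and $K_\alpha$ when $a=e_\alpha$. We write $K(a,b,c)=(K_ab,c)$, and covariant derivatives of $K$ always refer to this section of $(R^*)^{\otimes3}$.

\begin{definition}
The tensor $K$ is the \emph{second fundamental form} of $R$, and the section $\xi=K_\alpha e_\alpha$ of $R$ is its \emph{mean curvature}.
\end{definition}

Let $\nabla^C$ and $\II$ be the Levi-Civita connection and the usual second fundamental form of $C$.

\begin{lemma}\label{lem:K}
For $w\in TC$ and elements $b=(v,\nu)$, $c=(v',\nu')$ of $R$,
\begin{equation}\label{eq:K}
\begin{split}
2(K_wb,c)={}&g\big(\II(w,v),\nu'\big)-g\big(\II(w,v'),\nu\big)-(\nabla^C_wF)(v,v')\\
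&+H(w,b_+,c_+)+H(w,b_-,c_-)\ .
\end{split}
\end{equation}
Moreover,
\begin{equation}\label{eq:cyclic}
K(a,b,c)+K(b,c,a)+K(c,a,b)=(H^++H^-)(a,b,c)\ .
\end{equation}
\end{lemma}

\begin{proof}
By definition, $2(K_wb,c)$ is the sum of $g(\nabla_wv,\nu')+g(\nabla_w\nu,v')$ and the two $H$-terms in~\eqref{eq:K}. The definition of $R$ gives
\begin{align*}
g(\nabla_wv,\nu')&=F(\nabla^C_wv,v')+g\big(\II(w,v),\nu'\big)\ ,\\
g(\nabla_w\nu,v')&=w\cdot F(v',v)-F(\nabla^C_wv',v)-g\big(\II(w,v'),\nu\big)\ ,
\end{align*}
and~\eqref{eq:K} follows. Now put $w=\rho(a)$ and sum cyclically. The terms containing $\II$ cancel. The terms containing $F$ give $-\de F(\rho a,\rho b,\rho c)$. The remaining terms give $H(\rho a,\rho b,\rho c)+2(H^++H^-)(a,b,c)$. Since $\de F=H|_C$, this proves~\eqref{eq:cyclic}.
\end{proof}

The analogue of the contracted Codazzi equation involves the tensor
\begin{equation}\label{eq:Rc}
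\Rc(b,c)=g\big(\Rm^+(v_\alpha,\rho b)\,c_+,e_{\alpha+}\big)-g\big(\Rm^-(v_\alpha,\rho b)\,c_-,e_{\alpha-}\big)\ .
\end{equation}

\begin{lemma}\label{lem:codazzi}
With $K_i=K_{\partial_i}$ in local coordinates on $C$,
\begin{equation}\label{eq:codazzi}
\begin{split}
\Rc(b,c)={}&(D_\alpha K)(b,c,e_\alpha)+(D_b\xi,c)\\
&-\tfrac12\,\Theta^{ij}(K_ib,K_jc)+\tfrac12(H^+-H^-)(b,e_\alpha,K_\alpha c)\ .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Since $D^\pm=D\pm\frac12K$, the difference of the curvatures of $D^+$ and $D^-$, evaluated on $(\rho a,\rho b)$, is
\begin{equation}\label{eq:curvdiff}
(D_aK)_b-(D_bK)_a+K_{\Upsilon(a,b)}\ ,\qquad\Upsilon(a,b)=\rho(D_ab-D_ba)-[\rho a,\rho b]\ .
\end{equation}
Differentiating $\rho b=b_++b_-$ gives
\[
\nabla_w(\rho b)=\rho(D_wb)+\tfrac12\,\nu(K_wb)-\tfrac12H\big(w,\nu(b),\,\cdot\,\big)\ .
\]
As $\nabla$ is torsion-free, it follows that
\[
\Upsilon(a,b)=-\tfrac12\,\nu(K_ab-K_ba)+H^+(a,b,e_\gamma)\,e_{\gamma+}-H^-(a,b,e_\gamma)\,e_{\gamma-}\ .
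\]
By~\eqref{eq:cyclic}, $(K_ab-K_ba,e_\gamma)=(H^++H^-)(a,b,e_\gamma)-K(e_\gamma,a,b)$. Therefore
\[
\Upsilon(a,b)=\tfrac12\,\Theta^{ij}(K_ia,b)\,\partial_j+\tfrac12(H^+-H^-)(a,b,e_\gamma)\,v_\gamma\ .
\]
Put $a=e_\alpha$ in~\eqref{eq:curvdiff}, apply the result to $c$, and take the inner product with $e_\alpha$. This gives~\eqref{eq:codazzi}, because $K(e_\alpha,c,e_\alpha)=-(\xi,c)$.
\end{proof}

\subsection{T-dualities as Branes}\label{ssec:product}~\\[5pt]
Now let
\[
M=\cQ_1\times\cQ_2\ ,\qquad g=g_1+g_2\ ,\qquad H=H_1-H_2\ .
\]
Changing the sign of covectors on $\cQ_2$ identifies $\IT\cQ_1\times\overline{\IT\cQ_2}$ with $(\IT M,H)$. Let $P$ be the involution of $TM$ which is $+1$ on $T\cQ_1$ and $-1$ on $T\cQ_2$. Then $\tau_1\times\tau_2$ becomes the map $(v,\nu)\mapsto(P\nu,Pv)$, which sends $a_\pm$ to $\pm Pa_\pm$.

For any brane in $M$, define two symmetric involutions $P^\pm$ of $R$ by
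\[
(P^\pm a)_\pm=\pm Pa_\pm\ .
\]
The Bismut connections of $M$ are product connections, so
\begin{equation}\label{eq:parallel}
D^+P^+=0\qquad\text{and}\qquad D^-P^-=0\ .
\end{equation}
Let $R'$ and $R''$ be the $+1$ and $-1$ eigenbundles of $P^+$. Condition~\ref{T3} below is a form of the criterion of Kapustin and Setter~\cite{KS}.

\begin{lemma}\label{lem:criterion}
For a brane $(C,F)$ in $M$ the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item\label{T1} $R$ is a T-duality.
\item\label{T2} $P^+=P^-$.
\item\label{T3} At every point of $C$, the spaces
\[
N_\pm=\{v\in TC\mid F(w,v)=\pm(g_1-g_2)(w,v)\text{ for all }w\in TC\}
\]
satisfy $\dim N_++\dim N_-\geq\dim M$.
\end{enumerate}
In this case the maps $a\mapsto a_+$ and $a\mapsto a_-$ identify $R'$ with $T\cQ_1$ and $T\cQ_2$ respectively, and both projections $C\to\cQ_i$ are submersions.
\end{lemma}

\begin{proof}
The image of $a\in R$ under $\tau_1\times\tau_2$ has components $(P^+a)_+$ and $(P^-a)_-$. It lies in $R$ if and only if $P^+a=P^-a$. Next, $R$ is invariant if and only if it is spanned by eigenvectors of $\tau_1\times\tau_2$. The eigenvectors in $R$ with eigenvalue $\pm1$ are the pairs $(v,\pm Pv)$ with $v\in N_\pm$. This proves the equivalences. The last assertion follows from~\ref{T2} and $\rho(a)=a_++a_-$.
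\end{proof}

\section{T-duality and Generalised Ricci Flow}\label{sec:flow}

Generalised Ricci flow is the evolution of a metric $g_t$ and a two-form $B_t$, with $B_0=0$ and $H_t=H+\de B_t$, by
\begin{equation}\label{eq:GRF}
\dot g-\dot B=-2\,\Ric^+\ .
\end{equation}
On a closed manifold it has a unique smooth solution for a short time~\cite{GFS}. By~\eqref{eq:ric}, solutions on $\cQ_1$ and $\cQ_2$ combine into a solution on the product of Section~\ref{ssec:product}, with $B=B_1-B_2$.

\subsection{The Flow of a Brane}~\\[5pt]
The mean curvature of a brane determines a normal vector field $V$ and a one-form $\mu$ on $C$ by
\begin{equation}\label{eq:Vmu}
(\xi,c)=g\big(V,\nu(c)\big)-\mu\big(\rho(c)\big)\qquad\text{for all }c\in R\ .
\end{equation}
Equation~\eqref{eq:K}, together with $\Theta\in TC\otimes TC$, gives
\begin{equation}\label{eq:leading}
V=\tfrac12\,\Lambda^{ij}\,\II_{ij}+\cdots\qquad\text{and}\qquad\mu_k=\tfrac12\,\Lambda^{ij}\,\nabla^C_iF_{jk}+\cdots\ ,
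\end{equation}
where the omitted terms depend algebraically on $g$, $H$, $F$ and the tangent space of $C$.

\begin{definition}
Let $(g_t,B_t)$ solve~\eqref{eq:GRF}. A \emph{brane flow} is a smooth family of embeddings $f_t\colon C\to M$ and two-forms $F_t$ on $C$, with $\de F_t=f_t^*H_t$, such that
\begin{equation}\label{eq:braneflow}
\partial_tf=V\qquad\text{and}\qquad\partial_tF=\de\mu+f^*(\iota_VH+\dot B)\ .
\end{equation}
\end{definition}

When $H$ and $F$ vanish, this is mean curvature flow at twice the usual speed.

\begin{proposition}\label{prop:existence}
Every brane whose support is a closed manifold is the initial value of a brane flow, defined for a short time.
\end{proposition}

\begin{proof}
We use DeTurck's trick, both for diffeomorphisms and for gauge transformations. Let $\pi\colon U\to C$ be a tubular neighbourhood given by the normal exponential map. The closed form $H-\pi^*\de F$ restricts to zero on $C$. The radial homotopy operator therefore gives it a primitive which vanishes at all points of $C$. Adding $\pi^*F$, we obtain a two-form $\beta_0$ on $U$ with $\de\beta_0=H$ and $\beta_0|_C=F$, such that $\iota_n\beta_0=0$ for every normal vector $n$ of $C$. Put $\beta_t=\beta_0+B_t$.

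An embedding $f\colon C\to U$ and a one-form $A$ on $C$ define a brane at time $t$, with $F=f^*\beta_t+\de A$. Fix a torsion-free connection $\mathring\nabla$ on $C$, and put $W=\frac12\Lambda^{ij}(\nabla^C_i-\mathring\nabla_i)\partial_j$. Consider the system
\begin{align*}
\partial_tf&=V+f_*W\ ,\\
\partial_tA&=\mu-f^*(\iota_V\beta_t)+\iota_W\de A+\tfrac12\,\de\big(\Lambda^{ij}\,\mathring\nabla_iA_j\big)\ ,
\end{align*}
starting from the inclusion of $C$ and $A=0$. It is quasilinear of second order.

By~\eqref{eq:leading}, the second order part of the first equation is $\frac12\Lambda^{ij}\partial_i\partial_jf$. In the second equation, the terms containing second derivatives of $A$ in $\mu$ and in $\frac12\Lambda^{ij}\,\de(\mathring\nabla_iA_j)$ add up to $\frac12\Lambda^{ij}\partial_i\partial_jA$. Second derivatives of $f$ enter $\nabla^C(f^*\beta_t)$ and $\iota_V\beta_t$ only through contractions of $\beta_t$ with $\II$. Every other second order term has a factor $\de A$ or $\mathring\nabla A$. The coefficients of all these additional terms vanish at the initial value, where the principal symbol is therefore $\frac12\Lambda$ times the identity.

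So the system is strongly parabolic near its initial value. Writing $f$ as the exponential of a section of $TM|_C$, we may apply the short-time existence theorem for strongly parabolic quasilinear systems on closed manifolds~\cite[Chapter~15]{Taylor}. For the resulting smooth solution, Cartan's formula gives
\[
\partial_tF=\de\mu+f^*(\iota_VH+\dot B)+\pounds_WF\ .
\]
Pulling back $f$ and $F$ by the flow of $-W$ gives a solution of~\eqref{eq:braneflow}.
\end{proof}

\subsection{The Evolution of the Dirac Structure}~\\[5pt]
Along a brane flow, the bundles $R_t$ form a vector bundle $R$ over the product of $C$ with a time interval. Let $\nabla_t$ denote the covariant derivative along $t\mapsto f_t$, taken with the Levi-Civita connection at the time in question. Put $\Omega=\iota_VH+\dot B$, and extend the Bismut connections to the time direction by
\[
g(\nabla^\pm_tY,Z)=g(\nabla_tY,Z)+\tfrac12\,\dot g(Y,Z)\pm\tfrac12\,\Omega(Y,Z)\ .
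\]
These extensions are metric for $g_t$. They extend $D^\pm$ to the time direction, and we put $K_t=D^+_t-D^-_t$.

Let $m$ be the vector field on $C$ dual to $\mu$. Define sections $x$ and $y$ of $R$ by $x_+=V-m$ and $y_-=-V-m$. Then $x+y=\xi$ by~\eqref{eq:Vmu}.

\begin{proposition}\label{prop:Kt}
Along a brane flow,
\begin{equation}\label{eq:Kt}
\begin{split}
2(K_tb,c)={}&(D_b\xi,c)-(D_c\xi,b)-2\,\Ric^+(b_-,c_+)+2\,\Ric^+(c_-,b_+)\\
&+\tfrac12K(x-y,b,c)+\tfrac12(H^+-H^-)(\xi,b,c)\ .
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
Both sides are tensorial. We may therefore take $b=(v,\nu)$ and $c=(v',\nu')$, where $v$ and $v'$ are the images under $f_t$ of time-independent vector fields on $C$. By definition,
\begin{align*}
2(K_tb,c)={}&g(\nabla_tv,\nu')+g(\nabla_t\nu,v')+\tfrac12\,\dot g(v,\nu')+\tfrac12\,\dot g(\nu,v')\\
&+\Omega(b_+,c_+)+\Omega(b_-,c_-)\ .
\end{align*}
We have $\nabla_tv=\nabla_vV$. Differentiating $g(\nu,v')=F(v',v)$ and using~\eqref{eq:braneflow} gives
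\[
g(\nabla_t\nu,v')=-(\de\mu+\Omega)(v,v')-\dot g(\nu,v')-g(\nu,\nabla_{v'}V)\ .
\]
Since $\de\mu(v,v')=g(\nabla_vm,v')-g(\nabla_{v'}m,v)$, we obtain
\begin{equation}\label{eq:Ktstep}
\begin{split}
2(K_tb,c)={}&I(b,c)-I(c,b)-H(V,b_+,c_-)-H(V,b_-,c_+)\\
&+(\dot g-\dot B)(b_-,c_+)-(\dot g-\dot B)(c_-,b_+)\ ,
\end{split}
\end{equation}
where
\begin{align*}
I(b,c)&=g(\nabla_vV,\nu')-g(\nabla_vm,v')=g(\nabla_vx_+,c_+)+g(\nabla_vy_-,c_-)\\
&=(D^+_bx+D^-_by,c)+\tfrac12H(x_+,v,c_+)-\tfrac12H(y_-,v,c_-)\ .
\end{align*}
As $x_+-y_-=2V$, the $H$-terms in $I(b,c)-I(c,b)$ add up to
\[
H^+(x,b,c)-H^-(y,b,c)+H(V,b_+,c_-)+H(V,b_-,c_+)\ .
\]
Moreover $D^+_bx+D^-_by=D_b\xi+\frac12K_b(x-y)$, and~\eqref{eq:cyclic} gives
\[
K(b,x-y,c)-K(c,x-y,b)=K(x-y,b,c)-(H^++H^-)(x-y,b,c)\ .
\]
Substituting these identities and~\eqref{eq:GRF} into~\eqref{eq:Ktstep} proves~\eqref{eq:Kt}.
\end{proof}

\subsection{Preservation of T-duality}~\\[5pt]
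We can now prove our main result.

\begin{theorem}\label{thm:flow}
Let $R$ be a compact T-duality, and let $(g_i(t),H_i(t))$, for $i=1,2$, be the generalised Ricci flows of the two backgrounds. Then there is a brane flow $R_t$ starting at $R$, defined for a short time. Along any such flow, and for as long as it exists, $R_t$ is a T-duality between $(\cQ_1,g_1(t),H_1(t))$ and $(\cQ_2,g_2(t),H_2(t))$.
\end{theorem}

\begin{proof}
The flow exists by Proposition~\ref{prop:existence}. Put $S=P^+-P^-$, so that $S=0$ at $t=0$. By Lemma~\ref{lem:criterion} we must show that $S=0$ at all times. We do this by deriving a heat equation for $S$.

Fix a compact time interval starting at $0$. For tensors evaluated on unit vectors, write $\equiv$ for equality up to an error bounded by a constant multiple of $|S|+|D^-S|$, where $D^-S$ contains only derivatives along $C$. Throughout the proof, $b\in R'$ and $c\in R''$.

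The tensors $\dot g$ and $\Omega$ respect the splitting of $TM$. Hence~\eqref{eq:parallel} also holds in the time direction, and
\begin{equation}\label{eq:DS}
D^-_wS=D^-_wP^+=-[K_w,P^+]\qquad\text{for }w\in TC\text{ and for }w=\partial_t\ .
\end{equation}
In particular, $(K_wb,c)=-\frac12\big((D^-_wS)b,c\big)\equiv0$ for $w\in TC$. Thus, up to the permitted error, $K_w$ preserves $R'$ and $R''$.

We have $b_+\in T\cQ_1$ and $c_+\in T\cQ_2$. Up to errors of size $|S|$, we also have $b_-\in T\cQ_2$ and $c_-\in T\cQ_1$. The tensors $H$ and $\nabla^\pm H$ are sums of tensors on the two factors. So $H^\pm(\,\cdot\,,b,c)\equiv0$ and $(D^\pm_wH^\pm)(\,\cdot\,,b,c)\equiv0$. Since $D=D^\pm\mp\frac12K$, it follows that $(D_wH^\pm)(\,\cdot\,,b,c)\equiv0$ as well.

Next consider the curvature terms~\eqref{eq:Rc}. Choose the frame $e_\alpha$ adapted to $R'\oplus R''$. Because $c_+\in T\cQ_2$, the first term of $\Rc(b,c)$ involves only the curvature of $\cQ_2$ and the vectors $e_\alpha\in R''$. Up to errors of size $|S|$, the $\cQ_2$-components of these $v_\alpha$ and of $\rho b$ are $e_{\alpha+}$ and $b_-$. So this term is $\equiv\Ric^+(b_-,c_+)$. In the same way the second term is $\equiv-\Ric^-(b_+,c_-)$. Applying the same argument to $\Rc(c,b)$ and using~\eqref{eq:ric}, we find
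\begin{equation}\label{eq:Rcmixed}
\Rc(b,c)\equiv-\Rc(c,b)\equiv\Ric^+(b_-,c_+)-\Ric^+(c_-,b_+)\ .
\end{equation}

The second line of~\eqref{eq:codazzi} is $\equiv0$, both for $(b,c)$ and for $(c,b)$. So is the second line of~\eqref{eq:Kt}. Taking the divergence of~\eqref{eq:cyclic}, and then using~\eqref{eq:codazzi}, \eqref{eq:Rcmixed} and~\eqref{eq:Kt} in turn, we obtain
\begin{equation}\label{eq:key}
\begin{split}
(D_\alpha K)(e_\alpha,b,c)&\equiv-(D_\alpha K)(b,c,e_\alpha)+(D_\alpha K)(c,b,e_\alpha)\\
&\equiv(D_b\xi,c)-(D_c\xi,b)-\Rc(b,c)+\Rc(c,b)\\
&\equiv2\,(K_tb,c)\ .
\end{split}
\end{equation}

Let $\Box=D^-_\alpha D^-_\alpha-D^-_{D^-_\alpha e_\alpha}$. Differentiating~\eqref{eq:DS} gives
\[
\Box S=-\big[(D^-_\alpha K)_\alpha,P^+\big]-\big[K_\alpha,D^-_\alpha S\big]\equiv-\big[(D_\alpha K)_\alpha,P^+\big]\ ,
\]
where we used $(D^-_\alpha K)_\alpha=(D_\alpha K)_\alpha+\frac12K_\xi$. The commutator of a skew-symmetric endomorphism with $P^+$ is determined by its components from $R'$ to $R''$. Hence~\eqref{eq:key} and~\eqref{eq:DS} give
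\[
D^-_tS\equiv\tfrac12\,\Box S\ .
\]

Since $D^-$ is metric and $\Lambda$ is positive-definite, there are constants $c_1$ and $c_2$ such that
\begin{align*}
\partial_t|S|^2&\leq\tfrac12\,\Box|S|^2-\sum_\alpha|D^-_\alpha S|^2+c_1\,|S|\,\big(|S|+|D^-S|\big)\\
&\leq\tfrac12\,\Box|S|^2+c_2\,|S|^2\ .
\end{align*}
On functions, $\Box$ is elliptic and annihilates constants. The maximum principle on the closed manifold $C$ now gives $S=0$.
\end{proof}

\begin{example}[\textbf{Round Spheres}]\label{ex:sphere}
Let both backgrounds be the unit sphere $\sfS^n\subset\IR^{n+1}$ with $n\geq2$ and $H=0$. For $0<r<\pi$, put
\[
C_r=\{(p,q)\mid p\cdot q=\cos r\}\qquad\text{and}\qquad F=\de p_j\wedge\de q_j\ .
\]
The space $N_\pm$ contains the generator of rotations in the plane of $p$ and $q$, and also the vectors $(u,\pm u)$ with $u\perp p,q$. By Lemma~\ref{lem:criterion} this is a T-duality. For $r=\pi/2$ it is Pohlmeyer's B\"acklund transformation~\cite{Pohlmeyer}. The fibres of the two projections together span the contact distribution $\ker(p\cdot\de q)$, so the involutivity hypothesis of~\cite{DMS} fails.

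Ricci flow multiplies both metrics by $\varrho=1-2(n-1)t$, and then $(C_r,F)$ is no longer a T-duality. The $\mathsf O(n+1)$-invariant one-forms on $C_r$ are the multiples of $p\cdot\de q$, so the ansatz $(C_{r(t)},\varepsilon(t)F)$ reduces~\eqref{eq:braneflow} to ordinary differential equations. Theorem~\ref{thm:flow} forces $\varepsilon=\varrho$. Then $\Lambda=2g^{-1}$ on the contact distribution, and~\eqref{eq:leading} gives $\dot r=-2(n-1)\varrho^{-1}\cot r$. Hence $\varrho\cos r$ is constant.
\end{example}

\begin{remark}[\textbf{Long Time Behaviour}]
For $r\neq\pi/2$, the support in Example~\ref{ex:sphere} collapses before the spheres do. So a brane flow can become singular while both backgrounds are smooth. In that example other T-dualities survive. We do not know whether T-dual backgrounds always remain T-dual up to their first singular time.
\end{remark}

\section{The Dilaton and the String Background Equations}\label{sec:dilaton}

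On a closed background, the operator
\[
\ccL=-4\Delta+\scal-\tfrac1{12}|H|^2\ ,\qquad\Delta=\operatorname{div}\grad\ ,
\]
has a simple lowest eigenvalue $\lambda$. It is the only eigenvalue with a positive eigenfunction, and it extends Perelman's invariant to $H\neq0$. The \emph{one-loop string equations} for a dilaton $\phi$ are
\begin{equation}\label{eq:string}
\beta^g:=\Ric-\tfrac14H^2+2\nabla^2\phi=0\qquad\text{and}\qquad\beta^B:=\de^*H+2\,\iota_{\grad\phi}H=0\ .
\end{equation}
Their solutions evolve by diffeomorphisms under generalised Ricci flow. We will use the theorem of Oliynyk, Suneeta and Woolgar~\cite{OSW} that, along the flow on a closed manifold,
\begin{equation}\label{eq:OSW}
\frac{\de\lambda}{\de t}=\int\big(2\,|\beta^g|^2+\tfrac12\,|\beta^B|^2\big)\,\e^{-2\phi}\,\vol_g\ ,
\end{equation}
where $\e^{-\phi}$ is the positive eigenfunction of $\ccL$ of unit norm.

\subsection{The Born--Infeld Density}~\\[5pt]
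A brane carries the positive density $\vol_C=\sqrt{\det(g|_C+F)}$. For a section $a$ of $R$, write $\tr Da=(D_\alpha a,e_\alpha)$.

\begin{lemma}\label{lem:div}
$\pounds_{\rho(a)}\vol_C=(\tr Da)\,\vol_C$.
\end{lemma}

\begin{proof}
Let $a=(v,\nu)$. Since $\Theta=e_{\alpha-}\otimes e_{\alpha+}-e_{\alpha+}\otimes e_{\alpha-}$, the definition of $D$ gives
\[
\tr Da=\tfrac14\,g(\nabla_{v_\alpha}v,v_\alpha)+\tfrac14\,g(\nabla_{v_\alpha}\nu,\nu_\alpha)-\tfrac18\,\Theta^{ij}(\iota_vH)_{ij}\ .
\]
The first term is $\frac18\Lambda^{ij}(\pounds_vg)_{ij}$. The one-form $g(\nu,\cdot)$ restricts to $-\iota_vF$ on $C$, so the second term is $-\frac18\Theta^{ij}(\de\,\iota_vF)_{ij}$. Using $\de F=H|_C$ and~\eqref{eq:open}, we find
\[
\tr Da=\tfrac18\,\Lambda^{ij}(\pounds_vg)_{ij}-\tfrac18\,\Theta^{ij}(\pounds_vF)_{ij}=\tfrac12\tr\big((g|_C+F)^{-1}\,\pounds_v(g|_C+F)\big)\ ,
\]
as required.
\end{proof}

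\subsection{The Dilaton Shift}~\\[5pt]
For a compact T-duality, define $\ccT\colon C^\infty(\cQ_1)\to C^\infty(\cQ_2)$ by
\[
\int_{\cQ_2}(\ccT u_1)\,u_2\,\vol_{g_2}=\int_Cu_1\,u_2\,\vol_C\qquad\text{for all }u_2\in C^\infty(\cQ_2)\ .
\]
By Lemma~\ref{lem:criterion}, the map $C\to\cQ_2$ is a proper submersion. It is surjective because $\cQ_2$ is connected. So $\ccT$ is an integral over its fibres, and takes positive smooth functions to positive smooth functions.

\begin{theorem}\label{thm:dilaton}
For every compact T-duality:
\begin{enumerate}[label=(\roman*)]
\item\label{D1} $\ccL_2\,\ccT=\ccT\,\ccL_1$.
\item\label{D2} $\lambda_1=\lambda_2$.
\item\label{D3} If $(g_1,H_1,\phi_1)$ solves~\eqref{eq:string}, then so does $(g_2,H_2,\phi_2)$, where $\e^{-\phi_2}=\ccT(\e^{-\phi_1})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $P^+=P^-$, both $D$ and $K$ preserve $R'$ and $R''$. Choose a frame adapted to this splitting. The $R'$-component of $\xi$ is then $\xi'=\sum_{e_\beta\in R'}K_\beta e_\beta$.

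Take the trace of~\eqref{eq:codazzi} over $R'$. By Lemma~\ref{lem:criterion} and~\eqref{eq:ric}, the left-hand side gives
\[
\big(\scal_1-\tfrac14|H_1|^2\big)-\big(\scal_2-\tfrac14|H_2|^2\big)\ .
\]
On the right-hand side, each of the first two terms gives $\tr D\xi'$. The third gives zero, as $\Theta$ is skew-symmetric. By~\eqref{eq:cyclic}, the fourth gives $-\frac16$ times the full contraction of $H^+-H^-$ with $H^++H^-$ on $R'$, which is $-\frac16(|H_1|^2-|H_2|^2)$. Therefore
\begin{equation}\label{eq:scalar}
\big(\scal_1-\tfrac1{12}|H_1|^2\big)-\big(\scal_2-\tfrac1{12}|H_2|^2\big)=2\tr D\xi'\ .
\end{equation}

Given $u_i\in C^\infty(\cQ_i)$, define sections $s_i$ of $R'$ by $(s_1)_+=\grad u_1$ and $(s_2)_-=\grad u_2$. Then $\rho(a)\cdot u_i=(a,s_i)$ for $a\in R'$. Also $\tr D^+s_1=\Delta u_1$ and $\tr D^-s_2=\Delta u_2$, so that
\[
\tr Ds_1=\Delta u_1+\tfrac12(\xi',s_1)\qquad\text{and}\qquad\tr Ds_2=\Delta u_2-\tfrac12(\xi',s_2)\ .
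\]
Together with~\eqref{eq:scalar}, this gives
\[
u_2\,\ccL_1u_1-u_1\,\ccL_2u_2=-4\tr D\big(u_2s_1-u_1s_2-\tfrac12\,u_1u_2\,\xi'\big)\ .
\]
By Lemma~\ref{lem:div}, the right-hand side has zero integral against $\vol_C$. Since $\ccL_2$ is symmetric, this proves~\ref{D1}. It follows that $\ccT$ takes a positive eigenfunction of $\ccL_1$ to a positive eigenfunction of $\ccL_2$ with the same eigenvalue, which proves~\ref{D2}.

Finally, suppose that $(g_1,H_1,\phi_1)$ solves~\eqref{eq:string}. Then $\lambda_1$ is constant along generalised Ricci flow. By Theorem~\ref{thm:flow} and~\ref{D2}, so is $\lambda_2$ for a short time. By~\eqref{eq:OSW}, both backgrounds solve~\eqref{eq:string} with the dilatons given by their positive eigenfunctions. Two dilatons for the same closed background differ by a function with zero Hessian, hence by a constant. So $\e^{-\phi_1}$ is a positive eigenfunction of $\ccL_1$, and~\ref{D3} follows from~\ref{D1}.
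\end{proof}

\begin{corollary}
If one side of a compact T-duality is Ricci-flat with $H=0$, then so is the other.
\end{corollary}

\begin{proof}
The other side solves~\eqref{eq:string}, and $\ccL\,\e^{-\phi}=0$. Use the trace of $\beta^g=0$ to eliminate the scalar curvature from the latter equation. This gives $\Delta\e^{-2\phi}=\frac16|H|^2\,\e^{-2\phi}$. Integrating shows that $H=0$. Then $\phi$ is constant and $\Ric=0$.
\end{proof}

\begin{remark}[\textbf{Buscher's Rule}]
For T-dual circle bundles, $\ccT$ multiplies an invariant function by a constant times the length of the fibre of $\cQ_1$. So Theorem~\ref{thm:dilaton}\,\ref{D3} reduces to the dilaton shift of~\cite{Buscher}. In general the two dilatons are related by an integral, rather than point by point.
\end{remark}

\section{Hecke Correspondences as T-dualities}\label{sec:hecke}

Let $\Sigma$ be a compact Riemann surface with an antiholomorphic involution $\sigma$. Let $\omega$ be a meromorphic one-form with $\sigma^*\omega=\overline\omega$ and divisor $Z-2\Pi$, where $Z$ and $\Pi$ are disjoint finite sets of fixed points of $\sigma$. At each zero, choose a real local coordinate $\zeta$ in which $\omega=\pm\zeta\,\de\zeta$. The sign defines a partition $Z=Z_+\sqcup Z_-$.

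Let $\sfG$ be a compact Lie group. Fix an invariant inner product $\kappa$ on its Lie algebra, and extend it complex bilinearly. For a finite set $Y\subset\Sigma$, let $\Res_Y$ denote the sum of the residues at the points of $Y$, and put
\[
\langle s,s'\rangle_Y=\Res_Y\,\kappa(s,s')\,\omega\ .
\]
If $s$ and $s'$ have at most simple poles on $Z_\pm$, with coefficients $s_{-1}$ and $s'_{-1}$ of $\zeta^{-1}$, then
\begin{equation}\label{eq:pairing}
\langle s,s'\rangle_{Z_\pm}=\pm\sum_{Z_\pm}\kappa(s_{-1},s'_{-1})\ .
\end{equation}

\subsection{Backgrounds from Families of Bundles}~\\[5pt]
We need a real form of the construction of Costello and Yamazaki~\cite{CY,Derryberry}, and we include the short proofs.

A \emph{real framed bundle} is a holomorphic principal $\sfG_\IC$-bundle $\ccP$ on $\Sigma$, with a trivialisation over $\Pi$ and an antiholomorphic involution covering $\sigma$. The involution must fix the trivialisation, and be equivariant for the conjugation of $\sfG_\IC$ which fixes $\sfG$. We call $\ccP$ \emph{definite} if $\sfH^0(\ad\ccP(-\Pi))=0$, and $\kappa$ is positive-definite on the real part of $\ad\ccP_z$ for each $z\in Z$.

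\begin{lemma}\label{lem:vanishing}
If $\ccP$ is definite, then $\sfH^j\big(\ad\ccP(Z_\pm-\Pi)\big)=0$ for $j=0,1$.
\end{lemma}

\begin{proof}
The space $\sfH^0$ is spanned by real sections. For such a section $s$, the form $\kappa(s,s)\,\omega$ has poles only on $Z_\pm$, so $\langle s,s\rangle_{Z_\pm}=0$. By~\eqref{eq:pairing} and positivity, $s$ has no poles. Hence $s=0$. By Serre duality, $\sfH^1(\ad\ccP(Z_\pm-\Pi))$ is dual to $\sfH^0(\ad\ccP(Z_\mp-\Pi))$.
\end{proof}

Consider a family of definite bundles parametrised by a connected manifold $\cQ$, with transition functions smooth on $\cQ$ and holomorphic on $\Sigma$. We call it \emph{complete} if the Kodaira--Spencer map
\[
T_q\cQ\otimes\IC\longrightarrow\sfH^1\big(\ad\ccP_q(-\Pi)\big)
\]
is bijective for every $q$. By Riemann--Roch, all complete families have the same dimension $n$.

The Kodaira--Spencer class of $v$ is the obstruction to differentiating the family in the direction $v$, holomorphically on $\Sigma$ and with the framing parallel. By Lemma~\ref{lem:vanishing}, both the obstruction and the ambiguity vanish once we allow simple poles on $Z_+$, or on $Z_-$. We obtain two connections $A^\pm$ along $\cQ$. They depend meromorphically on $z\in\Sigma$, have at most simple poles on $Z_\pm$, and make the framing parallel. They are smooth on $\cQ$, because they solve a smooth family of invertible $\bar\partial$-equations. They are real by uniqueness. We use the same letters for their connection forms in local trivialisations.

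Recall the Chern--Simons forms
\[
\cs(A)=\kappa(A\wedge\de A)+\tfrac13\,\kappa(A\wedge[A\wedge A])\ ,\qquad\cs(A,A')=\cs(A)-\cs(A')-\de\,\kappa(A\wedge A')\ .
\]
The second is independent of the trivialisation. Its differential is $\kappa(F_A\wedge F_A)-\kappa(F_{A'}\wedge F_{A'})$, where $F_A$ is the curvature of $A$. Define
\begin{equation}\label{eq:gH}
g(v,w)=\big\langle A^+(v),A^+(w)\big\rangle_{Z_+}\qquad\text{and}\qquad H=\Res_{Z_+}\cs(A^+)\,\omega\ .
\end{equation}

\begin{proposition}\label{prop:background}
For a complete family, $(\cQ,g,H)$ is a background.
\end{proposition}

\begin{proof}
By~\eqref{eq:pairing}, $g$ depends only on the polar part of $A^+$, so it is well defined, real and positive semi-definite. If $g(v,v)=0$, then $A^+(v)$ has no poles. The Kodaira--Spencer class of $v$ then vanishes, so $v=0$.

The forms $\cs(A^-)\,\omega$ and $\kappa(A^+\wedge A^-)\,\omega$ are regular on $Z_+$. Hence $H=\Res_{Z_+}\cs(A^+,A^-)\,\omega$, which is well defined and real. Its differential is $\Res_{Z_+}\kappa(F_{A^+}\wedge F_{A^+})\,\omega$. This vanishes by the residue theorem, because $F_{A^+}$ has poles only on $Z_+$ and vanishes on $\Pi$.
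\end{proof}

\subsection{The Hecke Relation}~\\[5pt]
Let $\ccP_1$ and $\ccP_2$ be complete families over $\cQ_1$ and $\cQ_2$, and let $x\notin Z\cup\Pi$ be a fixed point of $\sigma$. Write $\frl_i$ for the space of germs of holomorphic sections of $\ad\ccP_i$ at $x$.

\begin{definition}\label{def:hecke}
A \emph{real Hecke correspondence} at $x$ is a non-empty submanifold $C\subset\cQ_1\times\cQ_2$ with an isomorphism of families of real framed bundles $\ccP_1\simeq\ccP_2$ over $C\times(\Sigma\setminus\{x\})$, such that:
\begin{enumerate}[label=(\alph*)]
\item\label{Ha} Locally on $C$, in suitable trivialisations of $\ccP_1$ and $\ccP_2$ near $x$, the isomorphism is a meromorphic function of $z\in\Sigma$ alone.
\item\label{Hb} $\dim C=n+\ell$, where $\ell=\dim_\IC(\frl_1+\frl_2)/\frl_1$.
\end{enumerate}
\end{definition}

Condition~\ref{Ha} says that the modification has constant type. In~\ref{Hb} we use the isomorphism to regard $\frl_1$ and $\frl_2$ as subspaces of one space of meromorphic germs. The number $\ell$ is the dimension of the space of all modifications of this type of a given bundle.

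\begin{theorem}\label{thm:hecke}
Every real Hecke correspondence is the support of a T-duality between the backgrounds~\eqref{eq:gH}. Its two-form is
\begin{equation}\label{eq:F}
F(w,v)=\big\langle A_1^+(w),A_2^+(v)\big\rangle_{Z_+\cup\{x\}}-\big\langle A_2^+(w),A_1^+(v)\big\rangle_{Z_+\cup\{x\}}\ .
\end{equation}
Here all connections are pulled back to $C$ and written in trivialisations of $\ccP_1$, chosen near $x$ as in~\ref{Ha}.
\end{theorem}

\begin{proof}
By~\ref{Ha}, the germ of $A_i^\pm$ at $x$ takes values in $\frl_i$, and $\cs(A_i^\pm)$ is regular at $x$. Since $\omega$ is regular at $x$,
\begin{equation}\label{eq:isotropic}
\langle\frl_1,\frl_1\rangle_x=\langle\frl_2,\frl_2\rangle_x=0\ .
\end{equation}
Up to a common conjugation, a change of the trivialisations in~\ref{Ha} adds to $A_1^+$ and $A_2^+$ the same one-form with values in $\frl_1\cap\frl_2$. By~\eqref{eq:isotropic} and~\eqref{eq:pairing}, $F$ is therefore independent of all trivialisations. It is real, because its conjugate is the same expression computed in the conjugate trivialisations.

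The form $\cs(A_1^+,A_2^+)$ is globally defined on $\Sigma$. It has poles only on $Z_+\cup\{x\}$, and it vanishes to second order on $\Pi$. So the residue theorem gives
\[
(H_1-H_2)|_C=\Res_{Z_+\cup\{x\}}\big(\cs(A_1^+,A_2^+)+\de\,\kappa(A_1^+\wedge A_2^+)\big)\,\omega=\de F\ .
\]
Thus $(C,F)$ is a brane. It remains to check condition~\ref{T3} of Lemma~\ref{lem:criterion}.

For $v\in TC$, put $\delta^\pm(v)=A_1^\pm(v)-A_2^\pm(v)$. This is a real meromorphic section of $\ad\ccP_1$ which vanishes on $\Pi$. Away from $x$ it has at most simple poles, all on $Z_\pm$, and its germ at $x$ lies in $\frl_1+\frl_2$. By Lemma~\ref{lem:vanishing}, a section with these poles and zeros is determined by its class in $(\frl_1+\frl_2)/\frl_1$. The real ones therefore form a space of real dimension at most $\ell$. By~\ref{Hb}, $\dim\ker\delta^\pm\geq n$. So it suffices to show that $\ker\delta^\pm\subset N_\pm$.

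Suppose that $\delta^+(v)=0$. Then the germ of $A_1^+(v)=A_2^+(v)$ at $x$ lies in $\frl_1\cap\frl_2$, so $x$ does not contribute to~\eqref{eq:F}. The contribution of $Z_+$ is $g_1(w,v)-g_2(w,v)$. Hence $v\in N_+$.

Suppose that $\delta^-(v)=0$, and consider the global sections $s_i=A_i^+(v)-A_i^-(v)$. The common value $A_1^-(v)=A_2^-(v)$ is regular on $Z_+$, and its germ at $x$ lies in $\frl_1\cap\frl_2$. So we may replace $A_i^+(v)$ by $s_i$ in~\eqref{eq:F}. By~\eqref{eq:isotropic} and the residue theorem, the contribution of $x$ is then
\[
\big\langle\delta^+(w),s_1+s_2\big\rangle_x=-\big\langle\delta^+(w),s_1+s_2\big\rangle_{Z_+}\ .
\]
Adding the contribution of $Z_+$, we find
\[
F(w,v)=-\big\langle A_1^+(w),s_1\big\rangle_{Z_+}+\big\langle A_2^+(w),s_2\big\rangle_{Z_+}=-(g_1-g_2)(w,v)\ .
\]
Hence $v\in N_-$.
\end{proof}

\begin{remark}[\textbf{Hecke Operators}]
For a compact real Hecke correspondence, $\ccT$ integrates a function over Hecke modifications, as do the Hecke operators of the analytic Langlands correspondence~\cite{EFK,GW}. Theorem~\ref{thm:dilaton}\,\ref{D1} is analogous to the fact that those operators commute with the quantum Hitchin Hamiltonians, but it holds for every compact T-duality.
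\end{remark}

\section{Topology Change beyond Torus Bundles}\label{sec:topology}

We now construct compact real Hecke correspondences. Let $k\geq2$ and take
\[
\Sigma=\IC/(\IZ+\ii\,\IZ)\ ,\qquad\sigma(z)=\bar z\ ,\qquad\omega=\big(\wp(z)-\wp(\tfrac14)\big)\,\de z\ ,\qquad x=\tfrac14+\tfrac\ii2\ ,
\]
where $\wp$ is the Weierstrass function. The fixed points of $\sigma$ form two circles, $O_0=\{\operatorname{Im}z=0\}$ and $O_1=\{\operatorname{Im}z=\frac12\}$. The first contains $\Pi=\{0\}$ and $Z=\{\pm\frac14\}$, and the second contains $x$.

Take $\sfG=\mathsf O(k+1)$ and $\kappa(s,s')=-\tr(ss')$. A real framed bundle is then a holomorphic vector bundle $E$ with a non-degenerate symmetric bilinear form, a compatible real structure, and a real isometry $E_0\simeq\IC^{k+1}$.

\subsection{Real Orthogonal Bundles on an Elliptic Curve}~\\[5pt]
Let $\theta,h\in\mathsf O(k+1)$ commute, with $\theta^2=1$. Let $E_{\theta,h}$ be the bundle whose sections are the $\IC^{k+1}$-valued functions satisfying
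\[
s(z+1)=h\,s(z)\qquad\text{and}\qquad s(z+\ii)=\theta\,s(z)\ .
\]
We give it the standard form, the real structure $s(z)\mapsto\overline{s(\bar z)}$, and the framing $s\mapsto s(0)$.

\begin{lemma}\label{lem:classification}
Every real framed bundle is isomorphic to exactly one $E_{\theta,h}$, by a unique isomorphism.
\end{lemma}

\begin{proof}
The bundle $E$ is self-dual, so it has degree zero. For a subbundle $E'$, the subbundle $E''=\sigma(E')^\perp$ therefore has the same degree as $E'$. Its fibre at $0$ is the Hermitian orthogonal complement of $E'_0$. Hence $E'\oplus E''\to E$ is generically an isomorphism. It follows that $\deg E'\leq0$, and that $E'$ is a direct summand if $\deg E'=0$. So $E$ is a direct sum of stable bundles of degree zero. On an elliptic curve these are line bundles~\cite{Atiyah}, and they are defined by unitary characters of the lattice.

Thus, using the framing, $E$ is defined by commuting constant multipliers $h,\theta\in\mathsf{GL}(k+1,\IC)$. They are diagonalisable, with eigenvalues of modulus one. A homomorphism between bundles of this kind is a bounded entire function, hence constant. This proves uniqueness. It also shows that the form and the real structure are constant, and so are the standard ones. Therefore $h$ and $\theta$ are complex orthogonal, $\bar h=h$ and $\bar\theta=\theta^{-1}$. In particular $\theta$ is Hermitian. Its eigenvalues are then $\pm1$, so $\theta^2=1$ and $\theta$ is real.
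\end{proof}

The real part of $E_{\theta,h}$ over $O_0$ is orientable if and only if $\det h=1$. Over $O_1$ the real vectors are those with $\theta\bar s=s$. They form the space $\ker(\theta-1)\oplus\ii\ker(\theta+1)$, where the kernels are taken in $\IR^{k+1}$. So the real part over $O_1$ has signature $(k,1)$ exactly when $\theta$ is the reflection which negates a line $l$. In that case it is time-orientable if and only if $h|_l=1$.

Identifying lines with reflections, we obtain families of real framed bundles over the two manifolds
\[
\cQ_\pm=\big\{(l,h)\in\IR\mathsf P^k\times\mathsf{SO}(k+1)\ \big|\ h|_l=\pm1\big\}\ .
\]
Each is a bundle over $\IR\mathsf P^k$ with fibre diffeomorphic to $\mathsf{SO}(k)$. So each is closed and connected, of dimension $n=k(k+1)/2$.

\begin{lemma}\label{lem:complete}
The families over $\cQ_+$ and $\cQ_-$ consist of definite bundles and are complete.
\end{lemma}

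\begin{proof}
The form is positive-definite over $O_0$. Holomorphic sections of the adjoint bundle are constant, so they vanish if they vanish at $0$. Hence the bundles are definite. By Riemann--Roch, the target of the Kodaira--Spencer map has dimension $n$, so it suffices to prove injectivity.

A complex tangent vector $(\dot\theta,\dot h)$ in the kernel gives an entire matrix function $a$ with $a(0)=0$ and
\[
a(z+1)=h\,a(z)\,h^{-1}-\dot h\,h^{-1}\ ,\qquad a(z+\ii)=\theta\,a(z)\,\theta-\dot\theta\,\theta\ .
\]
Its derivative is bounded. So $a(z)=z\,a_1$, where $a_1$ is constant and commutes with $\theta$ and $h$. But $\ii\,a_1=-\dot\theta\,\theta$ anticommutes with $\theta$, because $\theta^2=1$. Hence $a_1=0$, and then $\dot\theta=\dot h=0$.
\end{proof}

By Proposition~\ref{prop:background}, $\cQ_+$ and $\cQ_-$ are closed backgrounds.

\subsection{The Correspondence}~\\[5pt]
Let $C$ be the manifold of pairs consisting of a point of $\cQ_+$ and a real null line $L$ in the fibre $E_x$ of the corresponding bundle. The signature at $x$ is $(k,1)$, so $C$ is an $\sfS^{k-1}$-bundle over $\cQ_+$.

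Put $\zeta=z-x$. Locally on $C$, choose a smoothly varying real holomorphic frame $u_0,\dots,u_k$ of $E$ near $x$ with $u_0(x)\in L$. We take $u_0$ and $u_k$ to be null with product $1$, and the other vectors to be orthonormal and orthogonal to them. Let $E^L$ be the real framed bundle which equals $E$ away from $x$, and has the frame
\[
\zeta^{-1}u_0\ ,\ u_1\ ,\ \dots\ ,\ u_{k-1}\ ,\ \zeta\,u_k
\]
near $x$. It depends only on $L$. Indeed, its germs of sections at $x$ are generated by the sections $s$ of $E$ with $s(x)\perp L$, together with $\zeta^{-1}s$ for the null sections $s$ such that $s(x)$ spans $L$.

The real part of $E^L$ is unchanged over $O_0$, and still has signature $(k,1)$ over $O_1$. The timelike sections $u_0-u_k$ of $E$ and $\zeta^{-1}u_0-\zeta u_k$ of $E^L$ have product $-(\zeta+\zeta^{-1})$, which changes sign at $x$. So $E^L$ is not time-orientable over $O_1$. By Lemma~\ref{lem:classification}, it determines a point of $\cQ_-$.

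\begin{proposition}\label{prop:embedding}
The resulting map $C\to\cQ_+\times\cQ_-$ is a smooth embedding onto a real Hecke correspondence. Both projections are $\sfS^{k-1}$-bundles.
\end{proposition}

\begin{proof}
Smoothness follows from Kuranishi's argument. Fix a point of $C$. Identify the smooth real framed bundles underlying the nearby $E^L$, and the nearby members of $\cQ_-$, with a single one. Let $\mathscr G$ be its group of real orthogonal automorphisms of H\"older class $C^{2,\alpha}$ which are the identity at $0$. Let $\mathscr A$ be its affine space of real orthogonal $\bar\partial$-operators of class $C^{1,\alpha}$. The map $(\gamma,q)\mapsto\gamma\cdot\bar\partial_q$, from an open subset of $\mathscr G\times\cQ_-$ to $\mathscr A$, has bijective differential by Lemma~\ref{lem:complete}. The inverse function theorem and the uniqueness in Lemma~\ref{lem:classification} now show that the point $(\theta',h')\in\cQ_-$ and the isomorphism $E^L\simeq E_{\theta',h'}$ depend smoothly on the point of $C$.

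The isomorphism from $E_{\theta,h}$ to $E_{\theta',h'}$ away from $x$ is a meromorphic matrix function $\Gamma$ on $\IC$, real on the real axis, with
\[
\Gamma(0)=1\ ,\qquad\Gamma(z+1)=h'\,\Gamma(z)\,h^{-1}\ ,\qquad\Gamma(z+\ii)=\theta'\,\Gamma(z)\,\theta\ .
\]
In the frames above it is $\operatorname{diag}(\zeta,1,\dots,1,\zeta^{-1})$. So its only pole on $\Sigma$ is a simple pole at $x$, whose residue has kernel $L^\perp$.

Let $Y$ be the difference of the functions $\Gamma$ at two points of $C$ with the same image. Alternatively, let $Y$ be the derivative of $\Gamma$ along a tangent vector of $C$ which projects to zero in both factors. In either case $\tr(Y^{\rm t}\,Y)$ is an elliptic function. It has at most a double pole at $x$, no other poles, and at least a double zero at $0$. Since $2x\neq0$ in $\Sigma$, it vanishes by Abel's theorem. On the real axis it is a sum of squares of real numbers, so $Y=0$. As $L$ is a smooth function of the residue of $\Gamma$, the map is an injective immersion. It is an embedding because $C$ is compact.

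Condition~\ref{Ha} of Definition~\ref{def:hecke} holds in the frames above. The space $(\frl_1+\frl_2)/\frl_1$ has basis $\zeta^{-1}u_0\wedge u_j$ for $1\leq j\leq k-1$. So $\ell=k-1$, and~\ref{Hb} holds. Finally, $E$ is recovered from $E^L$ by a modification of the same kind, along the line spanned by $\zeta u_k$. The same construction started from $\cQ_-$ therefore gives the same submanifold, which is thus an $\sfS^{k-1}$-bundle over $\cQ_-$ as well.
\end{proof}

\subsection{Homotopy Groups}~\\[5pt]
It remains to compare the topology of the two backgrounds.

\begin{theorem}\label{thm:topology}
Let $k\geq4$ be even. The universal covers $\widetilde\cQ_+$ and $\widetilde\cQ_-$ are closed simply connected backgrounds of dimension $k(k+1)/2$. They are related by a compact T-duality whose support is an $\sfS^{k-1}$-bundle over each. The group $\pi_k(\widetilde\cQ_+)$ is infinite, while $\pi_k(\widetilde\cQ_-)$ is finite. In particular, no chain of coverings and T-dualities of torus bundles connects them.
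\end{theorem}

\begin{proof}
Theorem~\ref{thm:hecke} and Proposition~\ref{prop:embedding} give a compact T-duality between $\cQ_+$ and $\cQ_-$. Both fundamental groups are finite, since those of $\IR\mathsf P^k$ and $\mathsf{SO}(k)$ are. The conditions of Definition~\ref{def:T} are local. So any component of the preimage of $C$ in $\widetilde\cQ_+\times\widetilde\cQ_-$ supports a compact T-duality. This component covers the pullback of the sphere bundle $C$ to $\widetilde\cQ_\pm$. That pullback is simply connected, so the covering is a diffeomorphism.

The bundle $\cQ_+\to\IR\mathsf P^k$ has the section $h=1$. Hence $\pi_k(\cQ_+)$ surjects onto $\pi_k(\IR\mathsf P^k)=\IZ$.

Now consider a map $\sfS^k\to\cQ_-$. Its projection to $\IR\mathsf P^k$ lifts to a map $\varphi\colon\sfS^k\to\sfS^k$. The spaces $l^\perp$ form the oriented bundle $\varphi^*T\sfS^k$, which has Euler number $2\deg\varphi$ because $k$ is even. On $\cQ_-$ the restriction $h|_{l^\perp}$ has determinant $-1$. So this bundle has an orientation-reversing automorphism, and its Euler number vanishes. Thus $\pi_k(\cQ_-)\to\pi_k(\IR\mathsf P^k)$ is zero, and $\pi_k(\cQ_-)$ is a quotient of $\pi_k(\mathsf{SO}(k))$. This group is finite, as are all homotopy groups of a compact Lie group in even degree.

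The last assertion holds because neither a covering nor the projection of a torus bundle changes $\pi_j$ for $j\geq3$.
\end{proof}

\begin{example}[\textbf{Ten Dimensions}]
For $k=4$, both $\widetilde\cQ_+$ and $\widetilde\cQ_-$ are bundles over $\sfS^4$ with fibre $\sfS^3\times\sfS^3$. By the proof above, the boundary map $\pi_4(\sfS^4)\to\pi_3(\sfS^3\times\sfS^3)$ is zero for the first and injective for the second. So they are T-dual two-connected ten-manifolds with third Betti numbers $2$ and $1$. By Theorems~\ref{thm:flow} and~\ref{thm:dilaton}, they remain T-dual under generalised Ricci flow for a short time, during which their invariants $\lambda$ agree.
\end{example}

\end{document}
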